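# The converse of Riesz's subsequence theorem in vector lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many conditions on a locally solid vector lattice are known to ensure that topological convergence yields unbounded order convergence along a sequence. We prove a converse. A Souslin locally solid vector lattice has this property if and only if it embeds continuously, as an order dense sublattice, in a complete metrisable one. For arbitrary locally solid topologies, we characterise the adaptive form of the property introduced by Deng and de Jeu, and we answer their question on Fatou topologies. The Souslin hypothesis cannot be dropped: there is a normed counterexample, and there is a separable normed counterexample if and only if there is a nonmeagre P-filter.

## 1. Introduction

Vector lattices are Archimedean, locally solid topologies are Hausdorff, and nets are indexed by directed partial orders. Order convergence is defined as in [DJ]. A sequence $(x_n)$ in $E$ is *uo-null* if $|x_n|\wedge u\to0$ in order for every $u\in E_+$. An *F-lattice* is a complete metrisable locally solid vector lattice.

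A *Riesz pseudonorm* is a subadditive map $\rho:E\to[0,\infty)$ such that $\rho(x/n)\to0$ for all $x$, and $\rho(x)\le\rho(y)$ whenever $|x|\le|y|$. A locally solid topology $\tau$ is generated by the set $\mathcal P$ of its continuous Riesz pseudonorms. A sequence is *$\rho$-summable* if $\sum_n\rho(x_n)<\infty$.

We consider four properties of $(E,\tau)$.

* **(R)** Every $\tau$-null net $(x_\alpha)$ has an embedded uo-null sequence $(x_{\alpha_n})$. Here the indices increase, strictly so if there is no largest index. For metrisable $\tau$, this says that every null sequence has a uo-null subsequence.
* **(S)** For every $\tau$-null net with no largest index, Player II has a winning strategy in the following game. In round $n$, Player I chooses an index $\tilde\alpha_n$, and II chooses $\alpha_n$ larger than $\tilde\alpha_n$ and all earlier $\alpha_k$. Player II wins if $(x_{\alpha_n})$ is uo-null.
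* **(BC)** The Borel–Cantelli lemma holds: for some $\rho\in\mathcal P$, every $\rho$-summable sequence is uo-null.
* **(F)** There is a continuous injective lattice homomorphism from $E$ onto an order dense sublattice of an F-lattice $G$.

The implications (F) ⇒ (BC) ⇒ (S) ⇒ (R) are easy. This paper is about their converses.

### Previously known results

F. Riesz proved the subsequence theorem for convergence in measure, and its version for F-lattices is classical [AB, Exercise 5.8]. Deng, O'Brien and Troitsky [DOT] treated unbounded norm convergence. Kandić and Taylor [KT, Theorem 6.7] treated Fatou topologies whose carrier has a countable order basis.

The most general result I know is that of Deng and de Jeu [DJ, Theorem 4.1]. They prove (S) when $\tau$ is *locally interval complete solidly submetrisable*, which means:

* **(L)** For each $u\in E_+$, the band generated by $u$ carries a metrisable locally solid topology, coarser than $\tau$, in which $[0,u]$ is complete.

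They deduce (S) for Fatou topologies with full carrier, $C_\tau=E$. For o-Lebesgue topologies, they show conversely that (R) implies $C_\tau=E$ [DJ, Theorem 5.6]. They ask whether $C_\tau=E$ is equivalent to (R), or perhaps to (S), for all Fatou topologies [DJ, Remark 5.7(2)]. I know of no later answer or general converse, although I have not been able to search the literature.

### New results

A Hausdorff space is *Souslin* if it is a continuous image of $\mathbb N^{\mathbb N}$. Examples are all Borel sublattices of separable F-lattices, with the inherited topology or any coarser Hausdorff one.

**Theorem A.** *For every Souslin locally solid vector lattice, (R), (S), (BC) and (F) are equivalent.*

No metrisability, local convexity, Fatou property or completeness is assumed. The mere existence of uo-convergent sequences forces a single rate of convergence that always suffices, and it produces a complete lattice that accounts for them.

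**Theorem B.** *Let $(E,\tau)$ be any locally solid vector lattice.*

1. *(S) holds if and only if one can assign $\rho_H\in\mathcal P$ to each finite $H\subseteq E_+$ so that the following holds: a sequence in $E_+$ is uo-null whenever it is $\rho_H$-summable for every finite set $H$ of its terms.*
2. *If $\tau$ is metrisable or separable, then (S), (BC) and (F) are equivalent. In the metrisable case, any Riesz pseudonorm defining $\tau$ can be used in (BC). In the normed case, $G$ can be taken to be a Banach lattice.*

**Corollary C.** *Suppose that each order interval is metrisable or separable. Then (S) holds if and only if every principal ideal satisfies (F). If $E$ is also Dedekind complete, then (S) is equivalent to (L). If each order interval is Souslin, (S) can be replaced by (R) in both statements.*

The next theorem answers both versions of the question of Deng and de Jeu.

**Theorem D.**

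1. *For a Fatou topology on a vector lattice with the projection property, (R), (S) and $C_\tau=E$ are equivalent. For an arbitrary Fatou topology, $C_\tau=E$ if and only if its Fatou extension to the Dedekind completion satisfies (R).*
2. *There is a Dedekind $\sigma$-complete vector lattice with a complete locally convex Fatou topology that satisfies (S) and has $C_\tau\ne E$.*

Finally, we determine the role of the Souslin hypothesis.

**Theorem E.**

1. *There is a Dedekind complete normed lattice that satisfies (R) but none of (S), (BC), (F).*
2. *The following are equivalent:*
   * *(a) some separable metrisable locally solid vector lattice satisfies (R) but not (F);*
   * *(b) some vector sublattice of $\ell^1$, with the inherited norm, satisfies (R) but not (F);*
   * *(c) there is a nonmeagre P-filter on $\mathbb N$.*

Statement (c) follows from the continuum hypothesis, and its failure would require large cardinals [JMPS; BJ, §4.4]. To my knowledge, whether it is provable in ZFC remains open.

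Theorem E(1) also shows that [DJ, Lemma 2.3] must be read with the indices $\tilde\alpha_n$ prescribed in advance. Its proof selects a subsequence only after all rounds have been played. Theorem 4.1 of [DJ] is adaptive (see their Remark 4.3) and is unaffected.

### Sources of the methods

Lemma 2 adapts a device of Gerlits and Nagy. Section 3 uses the classical Daniell–Stone upper norm and an order density argument in the style of Luxemburg. Lemma 5 adapts Galvin's duality of games to a version of Gruenhage's convergence game. Running two plays at once, as in Lemma 6, is familiar from filter games.

Section 5 uses a tree topology of Louveau's type and a Baumgartner–Dordal rank argument. Theorem A is similar in spirit to the Todorčević–Uzcátegui metrisation theorem for countable analytic Fréchet groups. The countable space in Section 8 goes back to Sirota and Louveau, and nonmeagre P-filters were linked to function spaces by Marciszewski.

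## 2. Preliminaries

Say that $\rho\in\mathcal P$ *controls* a zero neighbourhood $V$ if $V\supseteq\{\rho<\varepsilon\}$ for some $\varepsilon>0$. Given $\rho_1,\rho_2,\ldots\in\mathcal P$, the pseudonorm
$$\rho=\sum_j2^{-j}\min(\rho_j,1)$$
belongs to $\mathcal P$, and every $\rho$-summable sequence is $\rho_j$-summable for all $j$. The same formula shows that any countably many zero neighbourhoods are controlled by a single $\rho$.

The uo-null sequences form an ideal of $E^{\mathbb N}$. This ideal is stable under finite changes and under reindexings $n\mapsto k(n)$ with $k(n)\to\infty$. We may therefore speak of uo-null families indexed by any countably infinite set.

Uo-convergence in a regular sublattice agrees with uo-convergence in the ambient lattice [GTX, Theorem 3.2]. This applies to ideals and to order dense sublattices, in particular to $E$ in its Dedekind completion $E^\delta$.

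For a sequence $x=(x_n)$ in $E_+$ and $u\in E_+$, put
$$\ell_x(u)=\inf_m\sup_{n\ge m}(x_n\wedge u)\in E^\delta .$$
Then $x$ is uo-null exactly when $\ell_x$ vanishes identically. Call $w\in E$ a *witness* for $x$ if $w>0$ and $\ell_x(w)=w$.

**Lemma 1.** *If $w$ is a witness, so is every $w'\in E$ with $0<w'\le w$. Moreover, the following are equivalent:*

1. *$x$ is uo-null;*
2. *$x$ has no witness;*
3. *for each $u>0$ in $E$ there is $v>0$ in $E$ with $v\le(u-x_n)^+$ for all large $n$.*

*Proof.* The infinite distributive laws give $\ell_x(w)=\ell_x(u)\wedge w$ for $0\le w\le u$. This proves the first assertion. It also shows that every $w\in E$ with $0<w\le\ell_x(u)$ is a witness, so (1) ⇔ (2) by order density of $E$ in $E^\delta$. Finally,
$$u-\ell_x(u)=\sup_m\inf_{n\ge m}(u-x_n)^+,$$
which gives (2) ⇔ (3). ∎

Let $\Omega$ be the family of all $A\subseteq E_+$ with $0\in\overline A$.

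**Lemma 2.** *Assume (R). Given $A_1,A_2,\ldots\in\Omega$, there is a uo-null sequence $(a_k)$ with $a_k\in A_k$.*

*Proof.* We may assume $E\neq\{0\}$. Fix $e>0$ and put $B_k=e/k+A_1+\dots+A_k$. Then $\bigcup_kB_k\in\Omega$, so (R) gives a uo-null sequence $b_j\in B_{k_j}$. Since $b_j\ge e/k_j$, we have $k_j\to\infty$. For each $k$, choose $j(k)\ge k$ with $k_{j(k)}\ge k$. Some $a_k\in A_k$ satisfies $a_k\le b_{j(k)}$, and these elements are as required. ∎

## 3. The Borel–Cantelli lemma and completeness

A countable family $(x_i)$ in $E_+$ *covers* $u\in E_+$ if $\inf_S(u-S)^+=0$, where $S$ ranges over the finite partial sums of the family. Its *cost* with respect to $\rho$ is $\sum_i\rho(x_i)$.

A cover of $u$ covers every element of $[0,u]$. A witness for a sequence is covered by each tail of that sequence.

Covers can be composed: if $(u_k)$ covers $u$ and $(x_{k,i})_i$ covers $u_k$ for each $k$, then $(x_{k,i})_{k,i}$ covers $u$. Indeed, for partial sums $S_k$ of $(x_{k,i})_i$,
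$$\Big(u-\sum_{k\le K}S_k\Big)^+\le\Big(u-\sum_{k\le K}u_k\Big)^++\sum_{k\le K}(u_k-S_k)^+ .$$
Take infima first over the $S_k$ and then over $K$.

**Lemma 3.** *Let $D\subseteq E_+$ be closed under addition, and suppose that every $\rho$-summable sequence in $D$ is uo-null. Then no $u>0$ has covers in $D$ of arbitrarily small cost.*

*Proof.* Otherwise, merge covers of $u$ of costs less than $2^{-k}$, $k\ge1$, into one $\rho$-summable sequence $(x_n)$. Every tail contains one of these covers entirely, and so covers $u$.

Choose $p_1<p_2<\cdots$ with $\sum_{n\ge p_i}\rho(x_n)\le4^{-i}$, and let $y_i=\sum_{p_i\le n<p_{i+1}}x_n$. Every tail of $(y_i)$ covers $u$. Also $2^iy_i\in D$ and $\rho(2^iy_i)\le2^{-i}$, so $(2^iy_i)$ is uo-null. By Lemma 1 there are $v>0$ and $m\ge2$ with $v\le(u-2^iy_i)^+$ for $i\ge m$.

Let $P$ be the projection of $E^\delta$ onto the band generated by $v$. Since $(u-2^iy_i)^-\perp v$, we have $Py_i\le2^{-i}Pu$ for $i\ge m$. Thus every finite partial sum $S$ of $(y_i)_{i\ge m}$ satisfies
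$$(u-S)^+\ge P(u-S)\ge\tfrac12Pu\ge\tfrac12v .$$
So this tail does not cover $u$, a contradiction. ∎

**Proposition 4.** *(BC) and (F) are equivalent. If (BC) holds with a lattice norm, then $G$ can be taken to be a Banach lattice.*

*Proof.* Assume (F), regard $E$ as a sublattice of $G$, and let $\rho$ define the topology of $G$. If $(x_n)$ is $\rho$-summable, the sums $t_m=\sum_{n\ge m}|x_n|$ exist in $G$. They decrease and tend to zero topologically, so $t_m\downarrow0$. Hence $(x_n)$ is order null in $G$, and uo-null in $E$.

Now assume (BC) with $\rho$. Let $\rho^*(x)$ be the infimum of the costs of all covers of $|x|$. Then $\rho^*$ is monotone and $\rho^*\le\rho$. Composition of covers gives
$$\rho^*(u)\le\sum_k\rho^*(u_k)\quad\text{whenever }(u_k)\text{ covers }u. \tag{1}$$
Thus $\rho^*\in\mathcal P$. By Lemma 3 it vanishes only at $0$, and it is a norm if $\rho$ is. The completion $G$ of $(E,\rho^*)$ is an F-lattice containing $E$ as a sublattice [AB, Chapter 2].

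To prove order density, let $0<g\in G$ and $\varepsilon=\rho^*(g)/3$. Choose $x_n\in E_+$ with $\rho^*(g-x_n)<\varepsilon2^{-n}$, and put $d_n=|x_{n+1}-x_n|$. Then
$$\sum_n\rho^*(d_n)<2\varepsilon<\rho^*(x_1).$$
By (1), $(d_n)$ does not cover $x_1$. Hence some $v>0$ in $E$ satisfies
$$v\le\Big(x_1-\sum_{n\le N}d_n\Big)^+\le x_{N+1}\quad\text{for all }N.$$
Passing to the limit gives $v\le g$. ∎

## 4. Proof of Theorem B

Let $D\subseteq E_+$. A *rule on $D$* assigns a zero neighbourhood $V_s$ to each finite sequence $s\in D^{<\mathbb N}$, in such a way that every sequence $(d_n)$ in $D$ satisfying
$$d_n\in V_{(d_1,\dots,d_{n-1})}\quad\text{for all }n$$
is uo-null. Such a sequence is said to *obey* the rule. We write $s^\frown d$ for $s$ with $d$ appended.

**Lemma 5.** *(S) holds if and only if there is a rule on $E_+$.*

*Proof.* Given a rule, Player II chooses the indices so that $(|x_{\alpha_n}|)$ obeys it.

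Conversely, assume (S). Consider triples $\alpha=(\mathcal A,V,k)$, where $\mathcal A\subseteq\Omega$ is finite, $V$ is a zero neighbourhood and $k\in\mathbb N$. Order them coordinatewise by inclusion, reverse inclusion and the usual order. For each $\alpha$, choose one element of each $A\in\mathcal A$, so small that their sum $x_\alpha$ lies in $V$. This defines a null net with no largest index. Let $\sigma$ be a winning strategy for II for this net.

For a finite sequence $p$ of moves of I, put
$$Q_p=\{y\in E_+: y\le x_{\sigma(p^\frown\beta)}\text{ for some index }\beta\}.$$
We claim that $A=E_+\setminus Q_p$ is not in $\Omega$. Otherwise I could play $\beta=(\{A\},E,1)$. Then $x_{\sigma(p^\frown\beta)}$ would dominate an element of $A$, and that element would belong to $Q_p$. Hence there is a zero neighbourhood $W_p$ with $W_p\cap E_+\subseteq Q_p$.

Define positions $p(s)$ recursively, starting with $p(\emptyset)=\emptyset$, and put $V_s=W_{p(s)}$. For $y\in V_s\cap E_+$, let $p(s^\frown y)=p(s)^\frown\beta$, where $y\le x_{\sigma(p(s)^\frown\beta)}$. For other $y$, use any $\beta$. A sequence obeying $(V_s)$ is dominated by the outcome of a play according to $\sigma$, so it is uo-null. ∎

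The next lemma removes the adaptivity.

**Lemma 6.** *Let $D$ be closed under addition, let $(V_s)$ be a rule on $D$, and let $(x_n)$ be a sequence in $D$. Suppose that each $V_s$ is controlled by some $\rho\in\mathcal P$ for which $(x_n)$ is $\rho$-summable. Then $(x_n)$ is uo-null.*

*Proof.* For each $s$ there is $N(s)$ such that $\sum_{n=p}^qx_n\in V_s$ whenever $q\ge p\ge N(s)$. We construct $p_1<p_2<\cdots$, writing
$$y_k=\sum_{p_k\le n<p_{k+1}}x_n,\qquad s_k=(y_j: j<k,\ j\equiv k \bmod 2).$$
The sequence $s_k$ depends only on $p_1,\dots,p_{k-1}$. We can therefore choose $p_k\ge N(s_k)$. Then $y_k\in V_{s_k}$, whatever the later choice of $p_{k+1}$.

Thus $(y_{2k-1})$ and $(y_{2k})$ both obey the rule, and so $(y_k)$ is uo-null. Since $x_n\le y_k$ for $p_k\le n<p_{k+1}$, so is $(x_n)$. ∎

When $\tau$ is separable, fix a countable dense $\mathbb Q$-linear sublattice of $E$, and let $D_0$ be its positive cone. It is dense in $E_+$.

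**Lemma 7.** *If $\tau$ is separable, (R) holds, and there is a rule on $D_0$, then (BC) holds.*

*Proof.* Choose $\rho\in\mathcal P$ controlling the countably many neighbourhoods of the rule. By Lemma 6, every $\rho$-summable sequence in $D_0$ is uo-null.

Let $x\in E_+$ and $\varepsilon>0$. Apply Lemma 2 to the sets
$$\{|x-d|:d\in D_0,\ \rho(x-d)<\varepsilon2^{-k}\}.$$
We obtain $d_k\in D_0$ such that $\rho(x-d_k)<\varepsilon2^{-k}$ and $(x-d_k)$ is uo-null. Since
$$\Big(x-d_1-\sum_{k<N}|d_{k+1}-d_k|\Big)^+\le|x-d_N|\wedge x,$$
the family $d_1,|d_2-d_1|,|d_3-d_2|,\ldots$ is a cover of $x$ in $D_0$. Its cost is at most $\rho(x)+2\varepsilon$.

Suppose that a $\rho$-summable sequence $(x_n)$ in $E_+$ had a witness $w$. Cover each $x_n$ in $D_0$ at cost at most $\rho(x_n)+2^{-n}$. Every tail of $(x_n)$ covers $w$, so composition gives covers of $w$ in $D_0$ of arbitrarily small cost. This contradicts Lemma 3. ∎

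*Proof of Theorem B.* (1) Assume (S), and take a rule on $E_+$. For finite $H\subseteq E_+$, let $D_H$ be the countable additive semigroup generated by $H$. Choose $\rho_H$ controlling all $V_s$ with $s\in D_H^{<\mathbb N}$. Given a sequence as in the statement, apply Lemma 6 to the semigroup generated by its terms.

Conversely, given $(\rho_H)$, the following neighbourhoods form a rule on $E_+$:
$$V_{(d_1,\dots,d_{n-1})}=\{x:\rho_H(x)<2^{-n}\text{ for all }H\subseteq\{d_1,\dots,d_{n-1}\}\}.$$

(2) Part (1) gives (BC) ⇒ (S). Assume (S). If $\rho$ defines $\tau$, it controls every zero neighbourhood, so Lemmas 5 and 6 give (BC) with $\rho$. If $\tau$ is separable, Lemmas 5 and 7 give (BC). Proposition 4 completes the proof. ∎

## 5. Proof of Theorem A

Let $(E,\tau)$ be Souslin and satisfy (R). It is separable, so by Lemma 7 and Theorem B it suffices to construct a rule on $D=D_0$.

Give $D$ the discrete topology, so that $D^{\mathbb N}$ is Polish. Let $U\subseteq D^{\mathbb N}$ be the set of uo-null sequences. We will show that $U$ is comeagre in a suitable finer topology, and obtain a rule from this.

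**Lemma 8.** *$U$ has the Baire property in every topology on $D^{\mathbb N}$ finer than the product topology.*

*Proof.* In any topological space, the sets with the Baire property form a $\sigma$-algebra closed under the Souslin operation
$$(C_t)_{t\in\mathbb N^{<\mathbb N}}\longmapsto\bigcup_{\beta\in\mathbb N^{\mathbb N}}\bigcap_kC_{\beta|k}.$$
This is Nikodym's theorem [K, 29.14]. Let $\mathcal B$ be this $\sigma$-algebra for the given topology. It contains the closed sets, and hence the analytic sets, of the product topology.

If $w$ is a witness for $x$, density gives $u\in D$ with $u\wedge w>0$, and then $\ell_x(u)>0$. Thus $U=\bigcap_{u\in D}\{x:\ell_x(u)=0\}$. Fix $u\in D$, and put
$$Y_x=\{y\in E:x_n\wedge u\le y\text{ for all large }n\}.$$
We have $\ell_x(u)=\inf Y_x$ in $E^\delta$. Therefore $\ell_x(u)\ne0$ exactly when $Y_x$ has a lower bound $w\in E$ with $w\not\le0$.

Let $\pi:\mathbb N^{\mathbb N}\to E$ be a continuous surjection. For $s\in\mathbb N^{<\mathbb N}$, let $N_s$ be the image of the cylinder determined by $s$. The set
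$$A_s=\{x:Y_x\cap N_s\ne\emptyset\}$$
is analytic, being the projection of the Borel set
$$\{(x,\gamma):\gamma\text{ extends }s,\ \exists m\ \forall n\ge m\ \ x_n\wedge u\le\pi(\gamma)\}.$$

Call $(t,s)$ *separated* if $w\not\le y$ for all $w\in N_t$ and $y\in N_s$. Put
$$C_t=D^{\mathbb N}\setminus\bigcup\{A_s:(t,s)\text{ is separated}\}\in\mathcal B.$$
The order relation of $E$ is closed. Hence $\pi(\beta)\not\le\pi(\gamma)$ if and only if $(\beta|k,\gamma|k)$ is separated for some $k$. It follows that $\pi(\beta)$ is a lower bound of $Y_x$ if and only if $x\in\bigcap_kC_{\beta|k}$. Consequently
$$\{x:\ell_x(u)\ne0\}=\bigcup_{\beta:\ \pi(\beta)\not\le0}\ \bigcap_kC_{\beta|k}.$$
The set of $\beta$ occurring here is open, so it is a countable union of cylinders. The right side is therefore a countable union of results of Souslin operations on members of $\mathcal B$, and belongs to $\mathcal B$. ∎

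We now define the finer topology. For $s\in D^{<\mathbb N}$ and a map $\varphi$ from $D^{<\mathbb N}$ to the zero neighbourhoods of $E$, let
$$[s,\varphi]=\{x\in D^{\mathbb N}:x\text{ extends }s,\ x_{n+1}\in\varphi(x|n)\text{ for all }n\ge|s|\}.$$
These sets are nonempty and closed in the product topology. If $x\in[s,\varphi]\cap[t,\psi]$, then for all large $n$,
$$x\in[x|n,\varphi\cap\psi]\subseteq[s,\varphi]\cap[t,\psi].$$
They therefore form a base for a topology $\mathcal T$, which is finer than the product topology.

**Lemma 9.** *If $O_1,O_2,\ldots$ are dense and open for $\mathcal T$, then $U\cap\bigcap_jO_j$ meets every basic set $[s_0,\varphi_0]$.*

*Proof.* Fix $j$, and define an ordinal rank $r_j$ on finite sequences. Put $r_j(s)=0$ if $[s,\varphi]\subseteq O_j$ for some $\varphi$, and in that case fix such a map $\varphi_{j,s}$. For $\xi>0$, a sequence $s$ not of smaller rank has rank $\xi$ if
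$$\{d\in D:s^\frown d\text{ has rank}<\xi\}\in\Omega .$$

Every finite sequence receives a rank. Indeed, for each unranked $s$ there is a zero neighbourhood $\psi(s)$ such that $s^\frown d$ is unranked for all $d\in D\cap\psi(s)$. Put $\psi(s)=E$ for ranked $s$. If $s$ is unranked, then $x|n$ is unranked for all $x\in[s,\psi]$ and $n\ge|s|$. But some such $x$ lies in the dense open set $O_j$, and then $r_j(x|n)=0$ for large $n$. This is a contradiction.

Put $A_{j,s}=\{d\in D:r_j(s^\frown d)<r_j(s)\}$ if $r_j(s)>0$, and $A_{j,s}=D$ otherwise. These sets belong to $\Omega$. Let $\mathcal W$ be the countable family of finite intersections of values of $\varphi_0$ and of the maps $\varphi_{j,s}$. By Lemma 2 there is a single uo-null family
$$a(j,s,W)\in A_{j,s}\cap W\qquad(j\in\mathbb N,\ s\in D^{<\mathbb N},\ W\in\mathcal W).$$

We build a sequence in stages, starting from $(s,\varphi)=(s_0,\varphi_0)$. At stage $j$, append $a(j,s,\varphi(s))$ to the current $s$. Repeat this operation, with the updated $s$, until $r_j(s)=0$. This takes finitely many steps, because a positive rank decreases at each step. End the stage by replacing $\varphi$ with $\varphi\cap\varphi_{j,s}$.

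Let $x$ be the resulting infinite sequence. The maps $\varphi$ only shrink, so $x$ belongs to every set $[s,\varphi]$ that occurred. Hence $x\in[s_0,\varphi_0]\cap\bigcap_jO_j$. The terms of $x$ are members of the uo-null family with pairwise distinct indices, so $x\in U$. ∎

By Lemma 9, $U$ is nonmeagre in every nonempty $\mathcal T$-open set. By Lemma 8, it is therefore comeagre. Choose dense open sets $O_j$ with $\bigcap_jO_j\subseteq U$.

We assign a basic set $B_t=[s_t,\varphi_t]$ to each $t\in D^{<\mathbb N}$, and put $V_t=\varphi_t(s_t)$. Start with any $B_\emptyset$. For $d\in D\cap V_t$, choose
$$B_{t^\frown d}\subseteq[s_t{}^\frown d,\varphi_t]\cap O_{|t|+1}\subseteq B_t,$$
with $s_{t^\frown d}$ extending $s_t{}^\frown d$. For other $d$, choose $B_{t^\frown d}$ arbitrarily.

Suppose that $d_n\in D\cap V_{(d_1,\dots,d_{n-1})}$ for all $n$. The finite sequences $s_{(d_1,\dots,d_n)}$ increase to an infinite sequence $x$. The sets $B_{(d_1,\dots,d_n)}$ are nonempty, decreasing and closed in the product topology, so they all contain $x$. Thus $x\in\bigcap_jO_j\subseteq U$. Since $(d_n)$ is a subsequence of $x$, it is uo-null.

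Hence $(V_t)$ is a rule on $D$, and Theorem A is proved. ∎

## 6. Proof of Corollary C

For $u\in E_+$, give the principal ideal $I_u$ the locally solid topology $\tau_u$ generated by the pseudonorms $z\mapsto\rho(|z|\wedge u)$, $\rho\in\mathcal P$. It is Hausdorff and coarser than $\tau$. It is metrisable if $[0,u]$ is. Since $I_u=\bigcup_n n([0,u]-[0,u])$, it is separable, or Souslin, if $[0,u]$ is.

Properties (R) and (S) pass from $E$ to $(I_u,\tau_u)$: apply them to the net $|x_\alpha|\wedge u$, and use $|z|\wedge ku\le k(|z|\wedge u)$. Under the respective hypotheses, Theorem B or Theorem A gives (F) for $(I_u,\tau_u)$, and hence for $(I_u,\tau)$.

Conversely, suppose that each $I_u$ satisfies (F), and thus (BC) with some pseudonorm $q_u$. Put
$$\rho_H(z)=\sum_{u\in H}q_u(|z|\wedge u).$$
If a positive sequence $x$ is $\rho_H$-summable for every finite set $H$ of its terms, then $\ell_x(x_k)=0$ for all $k$. A witness $w$ would satisfy $w\wedge x_k>0$ for some $k$, and this would give $\ell_x(x_k)>0$. So $x$ is uo-null, and Theorem B(1) gives (S).

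Finally, let $E$ be Dedekind complete, and let $I_u\subseteq G$ be as in (F). Each $g\in G$ with $0\le g\le u$ is the supremum in $G$ of $\{v\in I_u:0\le v\le g\}$. This set also has a supremum in $I_u$, and the two agree by regularity. Thus $[0,u]$ is the same interval in $E$ and in $G$.

If $q$ defines the topology of $G$, then $z\mapsto q(|z|\wedge u)$ defines a topology on the band generated by $u$ as required in (L). The implication (L) ⇒ (S) is [DJ, Theorem 4.1]. ∎

## 7. Proof of Theorem D

A topology is *Fatou* if it has a base of solid, order closed zero neighbourhoods. A sequence $(V_k)$ of solid zero neighbourhoods is *normal* if $V_{k+1}+V_{k+1}\subseteq V_k$. The carrier $C_\tau$ is the union of the disjoint complements $(\bigcap_kV_k)^d$ over all normal sequences.

**Part (1).** We first show that (R) makes $C_\tau$ closed. Let $x\in\overline{C_\tau}$. By (R), there are $x_n\in C_\tau$ with $(x-x_n)$ uo-null. Choose normal sequences $(V_{n,k})_k$ with $x_n\in(\bigcap_kV_{n,k})^d$. Then $V_k=\bigcap_{n\le k}V_{n,k}$ is a normal sequence, and every $z\in\bigcap_kV_k$ is disjoint from all $x_n$. Hence
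$$|x|\wedge|z|\le|x-x_n|\wedge|z|\to0\quad\text{in order},$$
so $x\in C_\tau$.

Next, $C_\tau$ is dense if $\tau$ is Fatou and $E$ has the projection property. Given a zero neighbourhood $V$, choose a normal sequence of order closed neighbourhoods inside $V$. Its intersection $N$ is a band, so $E=N^d\oplus N\subseteq C_\tau+V$.

Thus (R) implies $C_\tau=E$. For Fatou topologies, $C_\tau=E$ implies (S) by [DJ, Theorems 3.17 and 4.1]. The last assertion of (1) follows because a Fatou topology has full carrier exactly when its Fatou extension to $E^\delta$ does [DJ, Theorem 3.11].

**Part (2).** Let $|\Gamma|=\aleph_2$. Let $E$ consist of the bounded functions $f:\Gamma\to\mathbb R$ that equal a constant, denoted $f(\infty)$, outside a countable set. This lattice is Dedekind $\sigma$-complete. Give it the topology generated by
$$p_S(f)=\sup_{\gamma\in S}|f(\gamma)|\qquad(S\subseteq\Gamma,\ |S|=\aleph_1).$$
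Since $E$ is order dense in $\mathbb R^\Gamma$, uo-convergence in $E$ is pointwise convergence. The closed $p_S$-balls are therefore order closed, and the topology is Fatou. Also $|f(\infty)|\le p_S(f)$, so evaluation at $\infty$ is continuous.

*Completeness.* A Cauchy net $(f_\alpha)$ converges, uniformly on each $S$, to a function $f$. On each $S$, this function is bounded and equals $c=\lim f_\alpha(\infty)$ outside a countable set. Hence $\{f\ne c\}$ is countable, and $f\in E$.

*The carrier.* The intersection of countably many zero neighbourhoods contains all members of $E$ that vanish on a suitable $S$. In particular, it contains some $1_{\{\gamma\}}$. Hence $1\notin C_\tau$.

*Property (S).* For finite $H\subseteq E_+$, let $T_H$ be the countable set of points at which some $f\in H$ differs from $f(\infty)$. Choose $\rho_H\in\mathcal P$ such that $\rho_H$-summable sequences tend to zero at every point of $T_H\cup\{\infty\}$.

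Suppose that $(f_n)$ is $\rho_H$-summable for all finite sets $H$ of its terms. It then tends to zero at $\infty$ and on all the corresponding sets $T_H$. At every other point $\gamma$, we have $f_n(\gamma)=f_n(\infty)$ for all $n$. So $(f_n)$ is pointwise null, and Theorem B(1) gives (S). ∎

This example fails (F), since no continuous Riesz pseudonorm vanishes only at $0$. Thus the hypothesis in Theorem B(2) cannot be omitted, even when there is a strong unit.

## 8. Proof of Theorem E

We work with the ideals dual to filters. Ideals on $\mathbb N$ are proper and contain the finite sets. An ideal $\mathcal J$ is a *P-ideal* if any countably many members are contained, modulo finite sets, in a single member. Meagreness refers to $\{0,1\}^{\mathbb N}$. Consider the condition

$$(\ast)\qquad\text{if }B_k\in\mathcal J\text{ and }B_k\cap[1,k]=\emptyset\text{ for all }k,\text{ then }\bigcup_{k\in K}B_k\in\mathcal J\text{ for some infinite }K.$$

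The Jalali-Naini–Talagrand theorem [BJ, Theorem 4.1.2] says that $\mathcal J$ is nonmeagre if and only if, for every partition of $\mathbb N$ into finite intervals, some member of $\mathcal J$ contains infinitely many of the intervals. Equivalently, $(\ast)$ holds for finite sets $B_k$. In particular, maximal ideals are nonmeagre.

It follows that $(\ast)$ characterises nonmeagre P-ideals. If $\mathcal J$ is one, choose $B\in\mathcal J$ with every $B_k\setminus B$ finite, and apply the finite case to these sets. Conversely, given $C_k\in\mathcal J$, applying $(\ast)$ to $(C_1\cup\dots\cup C_k)\setminus[1,k]$ gives the P-ideal property.

### 8.1. A common construction

Given an ideal $\mathcal J$, let $X$ be the set of finite subsets of $\mathbb N$. Give it the topology with basic neighbourhoods
$$N(s,B)=\{t\in X:t\supseteq s,\ (t\setminus s)\cap B=\emptyset\}\qquad(B\in\mathcal J).$$
These sets are clopen. Let $E=C_b(X)$, and let $h_n\in E$ be the indicator of $\{t:n\in t\}$.

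For every $m$, the set $\bigcup_{n\ge m}\{h_n=1\}$ is dense in $X$. Lemma 1(3), with $u=1$, shows that **$(h_n)$ is not uo-null**.

**Lemma 10.** *Let $f_k\in E$ and $B_k\subseteq\mathbb N\setminus[1,k]$. Suppose that $|f_k(t)|\le1/k$ whenever $t\cap B_k=\emptyset$. If $K$ is infinite and $B=\bigcup_{k\in K}B_k\in\mathcal J$, then $(f_k)_{k\in K}$ is uo-null.*

*Proof.* For $k\in K$ with $s\subseteq[1,k]$, we have $|f_k|\le1/k$ on $N(s,B)$. Thus the subsequence tends to zero locally uniformly. Given $u>0$, choose $\delta>0$ and a nonempty clopen set $O$ on which $u\ge2\delta$ and the convergence is uniform. Then $\delta1_O\le(u-|f_k|)^+$ for large $k\in K$, and Lemma 1 applies. ∎

### 8.2. Proof of part (1)

Let $\mathcal J$ be a maximal ideal, and define
$$\|f\|=\inf\Big\{c+\sum_n2^{-n}c_n:\ |f|\le c1+\sum_nc_nh_n\Big\},$$
where the coefficients are nonnegative and only finitely many are nonzero. This is a lattice seminorm. It is a norm because $|f(t)|\le2^k\|f\|$ for $t\subseteq[1,k]$. Since $\|h_n\|\le2^{-n}$, Theorem B(2) shows that (S), (BC) and (F) all fail.

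To prove (R), take a norm null sequence and pass to a subsequence with $\|f_k\|<4^{-k}$. For each $k$, choose coefficients that exhibit this inequality, and let $B_k=\{n>k:c_n>0\}$. If $t\cap B_k=\emptyset$, then
$$|f_k(t)|\le c+\sum_{n\le k}c_n\le2^{-k}.$$
The sets $B_k$ are finite and $\mathcal J$ is nonmeagre, so Lemma 10 gives a uo-null subsequence.

Finally, extend the norm to $E^\delta$ by $\|z\|=\inf\{\|f\|:|z|\le f\in E\}$. This is a lattice norm by order density. Null sequences in $E^\delta$ are dominated by null sequences in $E$, so (R) persists. The sequence $(h_n)$ is still summable and not uo-null. ∎

### 8.3. Proof of part (2)

Clearly (b) implies (a).

**(c) ⇒ (b).** Let $\mathcal J$ satisfy $(\ast)$. Choose weights $\lambda_t>0$ with $\sum_{t\in X}\lambda_t(1+|t|)<\infty$, and give $E=C_b(X)$ the norm $\sum_t\lambda_t|f(t)|$. Then $E$ is lattice isometric to a sublattice of $\ell^1$. We have $\sum_n\|h_n\|=\sum_t\lambda_t|t|<\infty$, so (F) fails by Theorem B(2).

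A norm null sequence tends to zero pointwise. Pass to a subsequence with $|f_k(s)|<1/k$ for all $s\subseteq[1,k]$. By continuity, there is $C_k\in\mathcal J$ such that $|f_k|<1/k$ on $N(s,C_k)$ for each of these finitely many $s$.

Put $B_k=C_k\setminus[1,k]$. If $t\cap B_k=\emptyset$, then $t\in N(t\cap[1,k],C_k)$, so $|f_k(t)|<1/k$. Now $(\ast)$ and Lemma 10 give (R).

**(a) ⇒ (c).** Let $E$ be as in (a), and let $\rho$ define its topology. By Proposition 4 and Lemma 1, some $\rho$-summable sequence $(x_n)$ in $E_+$ has a witness $w$.

*Step 1: stabilisation.* For a null sequence $y=(y_k)$ in $E_+$, define the ideal
$$I(y)=\{v\in E:v\perp(y_k-w)^+\text{ for all large }k\},$$
and let $Z(y)$ be its closure. Passing to a subsequence can only enlarge $Z(y)$, and deleting finitely many terms does not change it. Call $y$ *stable* if $Z(y')=Z(y)$ for all subsequences $y'$.

Every positive null sequence has a stable subsequence. Otherwise, transfinite recursion, with diagonal subsequences at countable limit stages, would give a strictly increasing $\omega_1$-chain of closed sets. A second countable space has no such chain.

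Given stable sequences $y^1,y^2,\ldots$, there is a stable $y$ with $Z(y)\subseteq\bigcap_iZ(y^i)$. To see this, pass to subsequences so that $\rho(y^i_k)\le2^{-i-k}$, and let $y$ be a stable subsequence of $(\sum_{i\le k}y_k^i)_k$. For each $i$, the sequence $y$ eventually dominates a subsequence of $y^i$. Stability of $y^i$ gives the inclusion.

By second countability, the intersection of all $Z(y)$ with $y$ stable is the intersection of countably many of them. Hence there is a stable $y^*$ with $Z(y^*)\subseteq Z(y)$ for every stable $y$.

By (R), we may take $y^*$ to be uo-null. Lemma 1 gives $e>0$ with $e\le(w-y_k^*)^+$ for large $k$. Then $e\le w$ and $e\in I(y^*)$. Thus $e$ is a witness for $(x_n)$, and
$$\text{every positive null sequence has a subsequence }y\text{ with }e\in Z(y). \tag{2}$$

*Step 2: small subsequences.* Call a countable family $(z_i)$ in $E_+$ *small* if, for every $\varepsilon>0$, there is $b\in E_+$ with $\rho(b)<\varepsilon$ and $z_i\wedge e\le b$ for all but finitely many $i$. We claim that every positive null sequence $(y_k)$ has a small subsequence.

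First pass to a subsequence so that $(ky_k)$ is null. By (2), there is an infinite $K$ with $e\in Z((ky_k)_{k\in K})$. Given $\varepsilon>0$, choose $v$ in the corresponding ideal with $\rho(e-v)<\varepsilon/2$. Replacing $v$ by $|v|\wedge e$, we may assume $0\le v\le e$.

For large $k\in K$ we have $v\perp(y_k-w/k)^+$, and hence $y_k\wedge v\le w/k$. Choose $m$ with $\rho(w/m)<\varepsilon/2$. Then
$$y_k\wedge e\le(e-v)+w/m\quad\text{for all large }k\in K,$$
which proves the claim.

*Step 3: the ideal.* Put
$$\mathcal J=\{B\subseteq\mathbb N:(x_n)_{n\in B}\text{ is small}\}.$$
This family contains the finite sets and is closed under subsets and finite unions. It does not contain $\mathbb N$: since $e$ is a witness, every eventual upper bound of $(x_n\wedge e)$ dominates $e$, and $\rho(e)>0$.

To verify $(\ast)$, let $B_k\in\mathcal J$ with $B_k\cap[1,k]=\emptyset$. Choose $b_k\ge0$ with $\rho(b_k)<1/k$, and a finite $F_k\subseteq B_k$, such that $x_n\wedge e\le b_k$ for $n\in B_k\setminus F_k$. Put $y_k=b_k+\sum_{n\in F_k}x_n$. Then
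$$\rho(y_k)\le\frac1k+\sum_{n>k}\rho(x_n)\to0,\qquad x_n\wedge e\le y_k\wedge e\quad(n\in B_k).$$
By Step 2, $(y_k)_{k\in K}$ is small for some infinite $K$.

Given $\varepsilon>0$, there are therefore $m$ and $b\ge0$ with $\rho(b)<\varepsilon/2$ such that $x_n\wedge e\le b$ for all $n\in\bigcup_{k\in K,\,k>m}B_k$. Since $B_1\cup\dots\cup B_m\in\mathcal J$, some $b'\ge0$ with $\rho(b')<\varepsilon/2$ bounds $x_n\wedge e$ for all but finitely many $n$ in this finite union. The bound $b+b'$ shows that $\bigcup_{k\in K}B_k\in\mathcal J$.

Thus $\mathcal J$ satisfies $(\ast)$, and its dual filter is a nonmeagre P-filter. ∎
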